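# A short proof of Wang's theorem on links of powers of the maximal ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved the Polini–Ulrich conjecture that $Q:\mathfrak m^t\subseteq\mathfrak m^t$ for every parameter ideal $Q\subseteq \mathfrak m^t$, $t\ge2$, in a Cohen–Macaulay local ring of dimension at least two (at least three if the ring is regular). We give a short elementary proof. The inclusion follows from the symmetry of one bilinear map, and the symmetry is checked by exchanging factors one at a time.

## 1. Introduction

All rings are commutative with identity. We give a new proof of the following theorem.

**Theorem 1** (Wang [W, Theorem 1.1]). *Let $(R,\mathfrak m)$ be a Cohen–Macaulay local ring of dimension $d\ge 2$, with $d\ge3$ if $R$ is regular. Let $t\ge2$, and let $\alpha_1,\dots,\alpha_d$ be a regular sequence contained in $\mathfrak m^t$. Then*
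$$(\alpha_1,\dots,\alpha_d):\mathfrak m^t\subseteq\mathfrak m^t .$$

### Previous work

Polini and Ulrich [PU] conjectured this for Gorenstein rings, where it implies that $\mathfrak m^t$ contains every ideal in its linkage class. They proved their conjecture when $\operatorname{gr}_{\mathfrak m}(R)$ is Cohen–Macaulay, when $R$ is a complete intersection, when the embedding codimension is at most $3$, and when $t\le3$. Wang proved the general statement.

Later work has treated variants.

- Goto, Matsuoka and Takahashi [GMT] studied $Q:\mathfrak m^2$ for parameter ideals $Q$ in Gorenstein rings.
- Horiuchi and Sakurai [HS] proved a one-dimensional version for $Q\subseteq\mathfrak m^{2t-1}$.
- Watanabe and Yoshida [WY] used test ideals in positive characteristic to show that $Q:\mathfrak m^{(d-1)(t-1)}$ is integral over a parameter ideal $Q\subseteq\mathfrak m^t$. The exponent can be raised by one if $R$ is not regular. Asgharzadeh [A] extended this to Cohen–Macaulay rings containing a field.
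- Corso, Goto, Huneke, Polini and Ulrich [CGHPU] treated iterated socles of arbitrary ideals in regular local rings containing a field.

The simplest earlier proof of Theorem 1 in full generality that I know is Wang's own. It reduces to a regular sequence of length two and then has three stages.

1. An induction computes $\bigcap_{i=1}^{t-1}(x_1\cdots x_i,\ y_1\cdots y_{t-i})$, assuming that every pair $x_i,y_j$ is a regular sequence [W, Lemma 2.3].
2. An analysis of the coefficients in this intersection settles the case of the sequence $x_1\cdots x_t,\ y_1\cdots y_t$ [W, Lemma 2.4].
3. A transfer argument, run twice, replaces each of the two products by an arbitrary element. Each run uses a generating set of $\mathfrak m^t$ made of products of elements in general position.

### What is new

The contribution of this note is the proof in Section 2, which replaces all three stages by one exchange identity. It treats an arbitrary regular sequence directly. It needs no intersection formula, no preliminary special case, and no choice of elements in general position. The only facts about $R$ that it uses are that $R$ is local and that $\dim_{R/\mathfrak m}\mathfrak m/\mathfrak m^2\ge3$.

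The reduction to two elements, the coefficients $u(f)$ below, and the use of the ideals $(x,y):\mathfrak m$ come from [W]. A stepwise exchange of factors occurs, for a different purpose, in [CGHPU, Proposition 2.3]. The new point is that $f\,u(g)$ is a symmetric bilinear function of $f$ and $g$ modulo a suitable ideal.

Section 2 is self-contained. Section 3, which is not needed for Theorem 1, shows that the same computation also gives Wang's theorems on arbitrary ideals and on symbolic powers.

## 2. Proof of Theorem 1

**Reduction to two elements.** The dimension of $\mathfrak m/\mathfrak m^2$ is $d$ if $R$ is regular and at least $d+1$ otherwise, so it is at least $3$. Since $\alpha_1,\dots,\alpha_{d-2}\in\mathfrak m^t\subseteq\mathfrak m^2$, factoring out these elements changes neither $\mathfrak m/\mathfrak m^2$ nor the assertion. We are left with a regular sequence $\alpha,\beta\in\mathfrak m^t$ in a local ring whose maximal ideal cannot be generated by two elements. Let $a\in(\alpha,\beta):\mathfrak m^t$. We must show that $a\in\mathfrak m^t$.

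**A bilinear map.** For each $f\in\mathfrak m^t$ choose $u(f)\in R$ with
$$af\equiv\beta\,u(f)\pmod{\alpha},$$
taking $u(\alpha)=0$ and $u(\beta)=a$. Since $\beta$ is a nonzerodivisor modulo $\alpha$, the element $u(f)$ is unique modulo $\alpha$, and so $u$ is $R$-linear modulo $\alpha$. Therefore
$$B:\mathfrak m^t\times\mathfrak m^t\longrightarrow R/\alpha\mathfrak m^t,\qquad B(f,g)=f\,u(g)+\alpha\mathfrak m^t,$$
is $R$-bilinear.

It suffices to show that $B$ is symmetric. Indeed, then $B(\alpha,\beta)=B(\beta,\alpha)=0$. This says that $\alpha a\in\alpha\mathfrak m^t$, and cancelling $\alpha$ gives $a\in\mathfrak m^t$.

**Symmetry.** Fix $h\in\mathfrak m^{t-1}$. For $x,y\in\mathfrak m$, both $x\,u(yh)$ and $y\,u(xh)$ are congruent to $u(xyh)$ modulo $\alpha$. So we can write
$$x\,u(yh)-y\,u(xh)=\alpha\,c(x,y)\tag{1}$$
with $c(x,y)\in R$. For every $z\in\mathfrak m$ we have
$$z\,c(x,y)+x\,c(y,z)+y\,c(z,x)=0.\tag{2}$$
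To see this, multiply by the nonzerodivisor $\alpha$ and substitute (1): the six terms cancel in pairs.

By (2), $c(x,y)\,\mathfrak m\subseteq(x,y)\subsetneq\mathfrak m$. Hence $c(x,y)$ is not a unit, that is, $c(x,y)\in\mathfrak m$. Multiplying (1) by any $g\in\mathfrak m^{t-1}$ now gives the exchange identity
$$B(xg,\,yh)=B(yg,\,xh)\qquad(x,y\in\mathfrak m,\quad g,h\in\mathfrak m^{t-1}).\tag{3}$$

Given $x_1,\dots,x_t,y_1,\dots,y_t\in\mathfrak m$, use (3) to exchange $x_i$ with $y_i$ for $i=1,\dots,t$ in turn. The result is
$$B(x_1\cdots x_t,\ y_1\cdots y_t)=B(y_1\cdots y_t,\ x_1\cdots x_t).$$
Such products generate $\mathfrak m^t$, so $B$ is symmetric. ∎

**Remark.** The condition $(x,y)\ne\mathfrak m$ was used once, and it cannot be dropped. In $k[[x,y]]$, the ideal $(x^t,y^t):\mathfrak m^t$ contains $\mathfrak m^{t-1}$.

## 3. Further consequences of the same computation

For a proper ideal $I$ of a ring $R$, put
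$$I^\sharp=\sum_{x,y\in I}\big((x,y):I\big)\supseteq I.$$
Let $\tilde I$ be the same sum restricted to regular sequences $x,y$, as in [W]. If $(R,\mathfrak m)$ is local and $\mathfrak m$ cannot be generated by two elements, then $\mathfrak m^\sharp=\mathfrak m$.

**Proposition 2.** *Let $I$ be a proper ideal of any ring $R$, let $t\ge1$, and let $\alpha,\beta\in I^t$ be a regular sequence. Suppose that $a\in(\alpha,\beta):I^t$, $f\in I^t$ and $af\equiv\beta v\pmod\alpha$. Then:*

*(a) $v\in I^{t-1}I^\sharp$;*

*(b) if $\alpha\in I^{t+1}$, then $v\in I^t$;*

*(c) if $R$ is Noetherian, then $v\in I^{t-1}\tilde I$.*

Take $f=\beta$ and $v=a$. Then (c) gives $(\alpha,\beta):I^t\subseteq I^{t-1}\tilde I$, which contains [W, Theorem 2.1]. Part (a) gives a version valid in every commutative ring.

*Proof.* Define $u$ and the bilinear map $B:I^t\times I^t\to R/\alpha I^t$ as in Section 2, with $I$ in place of $\mathfrak m$. For $h\in I^{t-1}$ and $x,y\in I$, define $c_h(x,y)$ by (1). By (2),
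$$c_h(x,y)\in(x,y):I.$$
Let $C$ be the ideal generated by $I$ and all the elements $c_h(x,y)$.

By (1), each exchange of factors changes the value of $B$ by an element of $\alpha I^{t-1}C/\alpha I^t$. Hence the bilinear map
$$D(p,q)=B(p,q)-B(q,p)$$
takes all its values in $\alpha I^{t-1}C/\alpha I^t$. Since $u(\alpha)=0$ and $u(f)\equiv v\pmod\alpha$, the value $D(\alpha,f)$ is the class of $\alpha v$. Cancelling $\alpha$ gives
$$v\in I^{t-1}C.$$

(a) This follows from $C\subseteq I^\sharp$.

(b) The values of $D$ are annihilated by $I$. If $\alpha\in I\cdot I^t$, bilinearity gives $D(\alpha,f)=0$, so $v\in I^t$.

(c) We show that $C\subseteq\tilde I$. By prime avoidance, an ideal contained in none of finitely many primes is generated by its elements outside their union. The ideal $I$ has grade at least $2$. It is therefore generated by nonzerodivisors $x$, and for each such $x$ it is generated by elements $y$ for which $x,y$ is a regular sequence.

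For these pairs, both $x$ and $c_h(x,y)$ lie in $\tilde I$. In particular $I\subseteq\tilde I$. The left side of (1) is bilinear in $x,y$ modulo $\alpha I$, so $c_h$ is bilinear modulo $I$. Hence all values of $c_h$ lie in $\tilde I$. ∎

Finally we recover the theorem with which Wang answered a conjecture of Corso and Polini [CP].

**Corollary 3** ([W, Theorem 1.2]). *Let $R$ be a Noetherian ring, $P$ a prime ideal of height $g\ge2$, and $k\ge2$. Let $J$ be generated by a regular sequence $z_1,\dots,z_g\in P^{(k)}$, and put $L=J:P^{(k)}$. Assume one of the following:*

*(i) $R_P$ is not regular;*

*(ii) $R_P$ is regular and $g\ge3$;*

*(iii) $R_P$ is regular, $g=2$, and $z_1,z_2\in P^{(k+1)}$.*

*Then $L\subseteq P^{(k)}$, $\;LP^{(k)}=JP^{(k)}$, and $L^2=JL$.*

*Proof.* Put $H=P^{(k)}$. Let $a\in L$ and $f\in H$, and suppose that $af=\sum v_iz_i$. We claim that every $v_i$ lies in $H$.

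This can be checked in $R_P$, where $z_1,\dots,z_g$ is a regular sequence in every order. Fix $i$, choose $j\ne i$, and factor out the other $g-2$ elements, which lie in $P^kR_P$. Apply Proposition 2 to the maximal ideal of the quotient, with $t=k$, $\alpha=z_j$ and $\beta=z_i$. In cases (i) and (ii) this maximal ideal needs at least three generators, so part (a) proves the claim. In case (iii), part (b) proves it.

The claim gives $LH=JH$. Applied to the equation $a\cdot z_1=az_1+0z_2+\dots+0z_g$, it gives $L\subseteq H$. Thus $L^2\subseteq LH\subseteq J$.

The last step is the standard one, as in [W, Lemma 3.4]. Let $w\in L^2$ and write $w=\sum w_iz_i$. For every $f\in H$,
$$\sum (fw_i)z_i\in L^2H=J^2H\subseteq J^2.$$
Since $z_1,\dots,z_g$ is a regular sequence, its classes form a basis of the $R/J$-module $J/J^2$. Hence $fw_i\in J$. So every $w_i$ lies in $L$, and $w\in JL$. The reverse inclusion holds because $J\subseteq L$. ∎
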